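\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}

\title[A Short Proof of Pruss's Domination Theorem]{A Short Proof of Pruss's Domination Theorem for Proper Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
A scoring rule grades a forecast against each possible outcome, and it is proper if no probabilistic forecaster expects to gain by
switching to another forecast. Pruss determined exactly which proper scoring rules on a finite sample space guarantee that, in every
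quasi-strictly proper extension, each non-probabilistic forecast is strictly dominated by a probabilistic one. We give a short,
self-contained proof of his theorem in full generality, infinite scores included. Both of the necessary conditions come from lowering a
vector by a small constant. Their sufficiency comes from minimizing a sum of exponentials, with no use of a separation or minimax theorem.
\end{abstract}

\maketitle

\section{The main results}
A scoring rule says how accurate a forecast is at each possible outcome. The accuracy argument for probabilism (e.g., \cite{Joyce}) rests on
theorems to the effect that a forecast which violates the probability axioms can be traded for one which obeys them and scores better
whatever happens. Pruss~\cite{PrussNS} found the exact conditions under which such a theorem holds. Our aim is to give a simpler proof of his
result.

Let $\Omega=\{1,\dots,n\}$ be the sample space. A \textit{credence function} assigns a real number to each subset of $\Omega$. Write $\cC$
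for the set of credence functions and $\cP$ for the set of probabilities among them. We identify $p\in\cP$ with the vector whose coordinates
are $p_i=p(\{i\})$, so that $\cP$ is a compact simplex in $\R^n$, and call $p$ \textit{regular} if every $p_i$ is positive. A
\textit{scoring rule} on $\cP$ or on $\cC$ is a map $s$ from that set to $[-\infty,M]^n$, where $M$ is real. Higher scores are better;
rules that measure inaccuracy are covered by changing signs. The expectation of $z\in[-\infty,\infty)^n$ under $p$ is
$$
    E_pz=\ip pz=\sum_i p_iz_i,
$$
with the convention $0\cdot(-\infty)=0$. We use $\ip\cdot\cdot$ for the scalar product of $\R^n$ as well.

The rule $s$ is \textit{proper} if $E_ps(c)\le E_ps(p)$ whenever $p\in\cP$ and $c$ is in the domain of $s$. It is \textit{strictly proper}
if moreover equality forces $c=p$, and \textit{quasi-strictly proper} if equality forces $c\in\cP$. A vector $w$ \textit{strictly dominates}
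$z$, written $w>z$, if $w_i>z_i$ for every $i$. A vector is \textit{finite} if it lies in $\R^n$.

For continuous strictly proper rules that are sums of scores for individual events, Predd, et al.~\cite{Predd} proved that the score of
each non-probability is strictly dominated by that of a probability. Pettigrew~\cite{Pettigrew} stated the result without additivity, and
Nielsen~\cite{Nielsen} and Pruss~\cite{PrussPS} supplied complete proofs, with Nielsen needing only quasi-strict propriety.
Pruss~\cite{PrussNS} then replaced continuity by a condition that is both necessary and sufficient.

That condition uses the following notions. A vector $v\in\R^n$ is \textit{normal} to $A\subseteq\R^n$ at $x$ if $\ip vw\le\ip vx$ for all
$w\in A$. The \textit{positive-facing boundary} $\partial^+A$ consists of the boundary points of $A$ at which some $v>0$ is normal to $A$.
We write $\Conv A$ for the convex hull of $A$, and call $A$ \textit{dense in} $B$ when $B$ is contained in the closure of $A$.

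\begin{thm}[Pruss \cite{PrussNS}]\label{th:main}
Let $s:\cP\to[-\infty,M]^n$ be a proper scoring rule, and let $F=s[\cP]\cap\R^n$. Then \textup{(a)} holds if and only if \textup{(b)} does:
\begin{enumerate}
    \item[(a)] whenever $s':\cC\to[-\infty,M]^n$ is a quasi-strictly proper extension of $s$ and $c\in\cC\setminus\cP$, some $p\in\cP$
        satisfies $s(p)>s'(c)$;
    \item[(b)] either $E_ps(p)=-\infty$ for some $p\in\cP$, or the following two conditions hold:
    \begin{enumerate}
        \item[(i)] $E_{p^k}s(p^k)\to E_ps(p)$ whenever $p^k\to p$ in $\cP$ with every $s(p^k)$ finite and $s(p)$ not finite;
        \item[(ii)] $F$ is dense in $\partial^+\Conv F$.
    \end{enumerate}
\end{enumerate}
\end{thm}

The results for continuous rules are recovered through the next statement, which plays no part in the proof of the Theorem. The fully
continuous case is \cite[Proposition~1]{PrussNS}, and the weaker continuity hypothesis is taken from \cite{PrussF}. We include it because it,
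too, has a brief proof.

\begin{prp}\label{prp:cont}
If a proper scoring rule on $\cP$ is continuous at each regular probability and at each probability whose score is not finite, then it
satisfies \textup{(b)}.
\end{prp}

Two rules with $n=2$ show what (i) and (ii) exclude. First let $s(p)=(0,0)$, except that $s(p)=(1,-\infty)$ when $p=(1,0)$. Only (i) fails,
and (a) is refuted by giving every non-probability the score $(1/2,-\infty)$. Next let $s(p)=(1,0)$ when $p_1\ge p_2$ and $s(p)=(0,1)$
otherwise. Only (ii) fails, and (a) is refuted by the score $(1/3,1/3)$, which sits beneath the gap between the two points of $F$.

The proof in \cite{PrussNS} goes through six lemmas. For sufficiency, it computes the support function of $F$, applies hyperplane separation to
find a point of $\Conv F$ above a given score $z$, and then reaches the positive-facing boundary by maximizing a product of coordinates, a step
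credited there to the \textit{MathOverflow} user fedja. We keep fedja's idea that optimizing a smooth monotone function produces a positive
normal, but use the function $x\mapsto\sum_i e^{k(z_i-x_i)}$, truncating $z$ if it is not finite. Unlike the product, this can be optimized
before any point above $z$ is known, and either outcome is useful. If the minimizer lies above $z$, then (ii) gives domination. If it does
not, its normal is a probability that expects $z$ to fall short of its own score by at most $n/k$. So the separation step and the computation
of the support function are not needed.

For necessity, \cite{PrussNS} builds two different counterexamples, one of them from an analysis of limits of score vectors in
$[-\infty,M]^n$. We retain Pruss's device of giving all non-probabilities the same score, but apply it just once, and read off both (i) and
(ii) from the result. The estimate that yields (ii) is a condensed form of his Lemma~6.

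The other ingredients are also familiar. Exponential weights are a known substitute for separation, as in the proof of Gordan's theorem in
\cite[Section~2.2]{BL} and that of the minimax theorem in \cite{FS}. Showing that an undominated option is optimal for some probability is the
pattern of Wald's complete class theorems~\cite{Wald}. In Lemma~\ref{lem:squeeze} below, the lower bound is the semicontinuity observation
that \cite{PrussNS} attributes to Nielsen, and the upper bound is an easy case of the upper semicontinuity of convex functions on
polytopes~\cite{GKR}. The proof of the Proposition uses Minty's perturbation trick from the theory of monotone operators. None of these
results is assumed in what follows.

\section{Proofs}
Fix a proper scoring rule $s$ on $\cP$ and put $h(p)=\ip p{s(p)}$. If $h(p)=-\infty$ for some $p$, then (b) holds, and so does (a): no
expectation is less than $h(p)$, so there are no quasi-strictly proper extensions. We therefore assume that $h$ is finite everywhere. In
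particular, $s(p)\in F$ for every regular $p$. Subtracting a constant from all scores affects none of the conditions, so we also assume $M=0$.

Let $G$ be the closure of $\Conv F$ in $\R^n$. It is a nonempty closed convex subset of $(-\infty,0]^n$. A non-zero vector cannot be normal to
a set at an interior point, so $\partial^+\Conv F$ is just the set of $x\in G$ at which some $v>0$ is normal to $G$. Moreover,
\begin{equation}\label{eq:proper}
    \ip qx\le h(q)\qquad\text{for all $q\in\cP$ and $x\in s[\cP]\cup G$}.
\end{equation}
For $x\in s[\cP]$ this is propriety, and the inequality passes from $F$ to $G$ by convex combinations and limits. Write $\one=(1,\dots,1)$.

\begin{lem}\label{lem:squeeze}
If $p^k\to p$ in $\cP$ and $\sup_{w\in F}\ip pw\ge h(p)$, then $h(p^k)\to h(p)$.
\end{lem}

\begin{proof}
For each $w\in F$ we have $h(p^k)\ge\ip{p^k}w\to\ip pw$, so $\liminf_k h(p^k)\ge h(p)$. Now let $0<t<1$. For large $k$ we have
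$p^k_i\ge tp_i$ for all $i$. As scores are non-positive, this gives $h(p^k)\le t\ip p{s(p^k)}\le t\,h(p)$. Letting $t\to1$ shows that
$\limsup_k h(p^k)\le h(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Call $z\in[-\infty,0]^n$ \textit{inferior} if $\ip qz<h(q)$ for all $q\in\cP$. An extension of $s$ is quasi-strictly proper exactly when it
gives each non-probability an inferior score, and any inferior vector can serve as the common score of all the non-probabilities. Since a score
must be finite to strictly dominate anything, (a) says that \textit{every inferior vector is strictly dominated by a member of $F$}.

\smallskip
Suppose that (a) holds. For $x\in s[\cP]\cup G$ and $\e>0$, the vector $x-\e\one$ is inferior by \eqref{eq:proper} and the finiteness of $h$.
Hence
\begin{equation}\label{eq:approx}
    w>x-\e\one\qquad\text{for some $w\in F$}.
\end{equation}
Taking $x=s(p)$ gives $\ip pw\ge h(p)-\e$. As $\e$ is arbitrary, Lemma~\ref{lem:squeeze} applies at every $p$, and (i) follows.

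Now take $x\in\partial^+\Conv F$, with a normal $v>0$ scaled so that $\sum_i v_i=1$. With $w$ as in \eqref{eq:approx}, the vector
$d=w-x+\e\one$ satisfies $d>0$ and $\ip vd\le\e$. Thus $0<d_i\le\e/v_i$ for each $i$, and so $w\to x$ as $\e\to0$. This proves (ii).

\smallskip
Conversely, suppose that (i) and (ii) hold, and that no member of $F$ strictly dominates $z\in[-\infty,0]^n$. We must show that $z$ is not
inferior. The set $\{x\in\R^n:x>z\}$ is open, so by (ii) no member of $\partial^+\Conv F$ strictly dominates $z$ either.

Fix a positive integer $k$, define $z^k\in\R^n$ by $z^k_i=\max(z_i,-k)$, and let $x$ minimize
$$
    \Phi(x)=\sum_i e^{k(z^k_i-x_i)}
$$
over $G$. A minimizer exists because $G$ is a nonempty closed subset of $(-\infty,0]^n$ and $\Phi$ tends to infinity when any coordinate tends
to $-\infty$. Put $v_i=e^{k(z^k_i-x_i)}>0$. For $w\in G$, the segment from $x$ to $w$ lies in $G$, so
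$$
    0\le\frac d{dt}\Big|_{t=0}\Phi\big(x+t(w-x)\big)=-k\ip v{w-x}.
$$
Thus $v$ is normal to $G$ at $x$, and $x\in\partial^+\Conv F$. It follows that $x_i\le z_i\le z^k_i$ for some $i$, whence $\Phi(x)\ge1$.

Let $p^k=v/\Phi(x)$. This is a regular probability, so $s(p^k)\in F$, and normality gives $h(p^k)\le\ip{p^k}x$. Since $u\log(1/u)\le1$ for all
$u>0$, we obtain
\begin{equation}\label{eq:key}
    h(p^k)-\ip{p^k}{z^k}\le\ip{p^k}{x-z^k}=\frac1{k\,\Phi(x)}\sum_i v_i\log\frac1{v_i}\le\frac nk.
\end{equation}

Choose a subsequence along which $p^k$ converges to some $p\in\cP$. Along it $h(p^k)\to h(p)$, by (i) if $s(p)\notin F$ and by
Lemma~\ref{lem:squeeze} if $s(p)\in F$. For $k\ge m$ we have $z^k\le z^m$ coordinatewise, so \eqref{eq:key} gives
$h(p^k)\le\ip{p^k}{z^m}+n/k$. As $z^m$ is finite, we may let $k\to\infty$ along the subsequence to get $h(p)\le\ip p{z^m}$. Letting
$m\to\infty$ yields $h(p)\le\ip pz$. Hence $z$ is not inferior, and (a) holds.
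\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:cont}]
If $s(p)$ is not finite, take regular probabilities $q^k\to p$. Then $s(q^k)\in F$, and $\ip p{s(q^k)}\to h(p)$ by continuity at $p$. So
Lemma~\ref{lem:squeeze} applies at $p$, which gives (i).

For (ii), let $x\in\partial^+\Conv F$ and scale a positive normal at $x$ to be a regular probability $p$. Put $d=x-s(p)$. For small $t>0$, the
vector $p+td$ is a positive multiple of a regular probability $q^t$. By \eqref{eq:proper} and normality,
$$
    \ip{p+td}{x-s(q^t)}\le0\le\ip p{x-s(q^t)},
$$
and therefore $\ip d{x-s(q^t)}\le0$. As $t\to0$ we have $q^t\to p$, so continuity at $p$ gives $\ip dd\le0$. Thus $x=s(p)\in F$.
\end{proof}

\end{document}
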